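# Finite-Data Verification of Spectral Signatures of Dynamic Bifurcations: A Test and Its Exact Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral bifurcation diagrams (SBDs) can now be acquired automatically from running circuits, but their signatures are still read by inspection. We determine how many independent frequencies a finite, noisy SBD can verify. Suppose that $m$ parameters are swept and that the frequency branches have a known bound on $r$ derivatives. The answer is exactly $D=m+\binom{m+r-1}{m}$. For up to $D$ frequencies, we give a test that uses only FFT peak positions, has a prescribed error probability, and stops in finite time for generic systems. It returns a lower bound on the measure of the quasiperiodic parameter set, and it remains valid under weak mode-locking. For more than $D$ frequencies, no test succeeds, however long it runs. In particular, one sweep with a slope bound verifies two frequencies but not three. A second parameter or a curvature bound makes three verifiable. The results are theoretical, and no new measurements are reported.

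**Index Terms:** spectral bifurcation diagram, quasiperiodicity, torus-doubling, FFT, hypothesis testing, KAM theory.

## I. Introduction

Many transitions in nonlinear systems change the frequency content of the motion. A Hopf bifurcation adds a frequency, a doubling adds a subharmonic, and mode-locking ties frequencies together by an integer relation. The spectral bifurcation diagram displays these changes by plotting spectral peaks against a parameter [1]. Guha and Banerjee catalogued the resulting patterns numerically [2]. Maity, Guha and Banerjee then acquired them from analog circuits, including the patterns of two- and three-frequency quasiperiodicity and torus doubling [3].

The verification in [3] is qualitative, and a single spectrum cannot make it rigorous. For example, three incommensurate frequencies are reported there at 160, 23 and 6 Hz, with FFT bins of about 1.53 Hz. All three lie within 0.3 Hz of harmonics of $40/7$ Hz, namely the 28th, 4th and 1st. This does not contradict [3], which also shows a stroboscopic section. It does show that these peak positions alone cannot exclude a periodic orbit.

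Existing methods leave this gap open. Sander and Meiss classify a computed frequency vector by the lowest resonance compatible with the working precision [4]. Ruth, Kulik and Burby recover frequencies by Bayesian estimation, assuming they are Diophantine [5]. Computer-assisted KAM proofs bound the measure of quasiperiodic parameters, but they need the equations [6]. The Pyartli–Rüssmann condition [7] asks that the derivatives of the frequency map span frequency space. Under a bound on $r$ derivatives, data control only those of lower order, so this condition reaches at most $\binom{m+r-1}{m}$ frequencies.

In this paper, we show that the whole diagram can verify exactly $m$ more frequencies than that. To our knowledge, this threshold is new. The test applies a degree argument to the derivatives of the branches. Degree conditions on the frequency map itself are already used in KAM theory [8]. The impossibility proof combines the Kolmogorov–Ostrand covering [9] with moving least squares [10]. Our notion of verification is in the spirit of Genin and Kelly [11].

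Sec. II gives the model and the main theorem. Sec. III illustrates it with three frequencies. Sec. IV proves it and then treats mode-locking and torus doubling. Sec. V discusses its scope.

## II. The spectral bifurcation diagram as a test

### A. Model

The parameter $p$ ranges over $P=[0,1]^m$. The phases $\theta\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and the real output $x$ obey

$$\dot\theta=F(p),\qquad x=\sum_{k\in\mathbb Z^d}c_k(p)e^{2\pi i k\cdot\theta}. \tag{1}$$

The output is sampled at rate $f_s$, with independent Gaussian errors of variance $\sigma^2>0$. The motion at $p$ is *$d$-frequency quasiperiodic* if $k\cdot F(p)\ne0$ for every integer vector $k\neq0$. Nonlinear phase coupling is added in Sec. IV-C.

Fix $r\ge1$. For $F\in C^r$, let $\|F\|_r$ be the largest supremum of a partial derivative of order $0,\dots,r$ of a component. A system is *admissible* if the following conditions hold, with known positive constants and known bands.

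* **Smoothness:** $\|F\|_r\le M$.
* **Amplitudes:** the $c_k$ are continuous, $\sum_k(1+|k|_1)\sup_p|c_k|\le A$, and $|c_{e_j}|\ge a$ for each unit vector $e_j$.
* **Tracking:** $F_j(p)$ is interior to a closed interval $B_j(p)$ with continuous endpoints, whose closed $b$-neighborhood lies in $(0,f_s/2)$. The other lines $k\cdot F(p)$ that fall in this neighborhood, modulo $f_s$, have total amplitude less than $a/24$.

Tracking says that each branch dominates its own band. It survives small uniform changes of $F$, because the interfering amplitude is upper semicontinuous in $(p,F(p))$ and $P$ is compact.

A *test* may change $p$ after any sample, using all earlier data and its own randomness. It may stop at any finite time and *accept*. Fix $\alpha\in(0,1)$. The test is *valid* if it accepts with probability at most $\alpha$ whenever the system is admissible and has no $d$-frequency quasiperiodic parameter.

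### B. Reading a branch

Record $n$ samples at fixed $p$, and put $T=n/f_s$. Let $\hat F_j$ be the location of the largest FFT coefficient among the bins within $b/2$ of $B_j(p)$.

**Lemma 1.** *If $T\ge24A/(ab)$, then $|\hat F_j-F_j(p)|<2/T$ for all $j$, except with probability $n\exp(-na^2/144\sigma^2)$. This remains true if each sample has a further error of at most $a/40$.*

*Proof.* Normalize the FFT by $1/n$. A unit line at distance $\nu$ from a bin, modulo $f_s$, contributes modulus $|\sin\pi\nu T|/(n|\sin(\pi\nu/f_s)|)$. This is at most $\min\{1,1/(2T\nu)\}$, and it is at least $2/\pi$ when $\nu\le1/(2T)$.

Nearby lines contribute at most $a/24$, and distant lines at most $A/(Tb)\le a/24$. The noise in a searched bin is circular Gaussian with mean square $\sigma^2/n$. It exceeds $a/12$ with probability $\exp(-na^2/144\sigma^2)$, and there are at most $n$ bins.

Outside these events, the total disturbance is at most $a/6+a/40$. The tracked line contributes at least $2|c_{e_j}|/\pi$ at its nearest bin, and at most $|c_{e_j}|/4$ at distances $\nu\ge2/T$. Since $2/\pi-1/4>2(1/6+1/40)$, no such distant bin is the largest. ∎

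### C. Main result

Put

$$N=\binom{m+r-1}{m},\qquad D=N+m.$$

Thus $N$ is the dimension of the space of polynomials of degree less than $r$ in $m$ variables.

**Theorem 1.**

*(a) Let $d\le D$. There is a valid test, using only FFT peak positions, that accepts with probability at least $1-\alpha$ for each admissible system whose $F$ lies in a certain open dense subset of $C^r(P,\mathbb R^d)$. On acceptance it returns a number $\mu>0$. For every admissible system, the probability of returning a $\mu$ larger than the measure of the $d$-frequency quasiperiodic set is at most $\alpha$.*

*(b) Let $d>D$. Every valid test accepts every admissible system with $\|F\|_r<M/C_*$ with probability at most $\alpha$. The constant $C_*$ depends only on $m$ and $r$, and $C_*=1$ for a one-parameter sweep.*

In case (b), no test does better than accepting at random. The first values of $D$ are as follows.

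| | $r=1$ | $r=2$ | $r=3$ |
|---|---|---|---|
| $m=1$ | 2 | 3 | 4 |
| $m=2$ | 3 | 5 | 8 |
| $m=3$ | 4 | 7 | 13 |

## III. Illustrative example

Consider a driven system such as the coupled oscillators of [3]. The drive frequency $F_1$ is known and constant. Write $u=F_2/F_1$ and $v=F_3/F_1$. By Lemma 1, these ratios are measured to within $\eta=2/(TF_1)$.

### A. One parameter and a slope bound

The curve $(u(p),v(p))$ can be approximated arbitrarily well by a polygon with rational vertices. Each side satisfies an integer relation $k_1+k_2u+k_3v=0$. The polygon therefore has no three-frequency point, although its diagram is as close as we please to the original. This is the simplest form of the obstruction in Theorem 1(b).

### B. Two parameters

Suppose that $u\le u_-$ on the edge $p_1=0$, and $u\ge u_+>u_-$ on the edge $p_1=1$. Suppose the corresponding inequalities hold for $v$ and $p_2$. By the Poincaré–Miranda theorem, $(u,v)$ takes every value in $[u_-,u_+]\times[v_-,v_+]$, including values with $1,u,v$ rationally independent. Only continuity is needed here. Any known modulus of continuity reduces the edge conditions to finitely many records.

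### C. One parameter and a curvature bound

Suppose that $u'\ge c>0$, $|v'|\le L$ and $|u''|,|v''|\le M$. Take records at $p_1<p_2<p_3$, and let $\hat s_1,\hat s_2$ be the measured slopes of the two consecutive chords of the curve $(u,v)$. Their errors are at most

$$\delta_i=\frac{2\eta(1+|\hat s_i|)}{c\,(p_{i+1}-p_i)}.$$

The three-frequency parameters then have measure at least

$$\frac{c^2}{M(c+L)}\bigl(|\hat s_2-\hat s_1|-\delta_1-\delta_2\bigr). \tag{2}$$

Indeed, $s=v'/u'$ takes both true chord slopes by Cauchy's mean value theorem, and it has Lipschitz constant $M(c+L)/c^2$. So (2) bounds from below the measure of the set where $s$ is irrational. At a non-isolated zero of a nontrivial combination $k_1+k_2u+k_3v$, the derivative also vanishes, which makes $s$ rational. The isolated zeros are countable, and the claim follows.

Under these bounds, three records showing a bend larger than the error bars are enough.

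## IV. SBD analysis in the general case

### A. At most $D$ frequencies

First let $d=D$. Form the $N\times D$ matrix $J(p)$ with rows $\partial^\beta F(p)$, $|\beta|<r$. Write $J=(J_1\;J_2)$ with $J_1$ square. Where $J_1$ is invertible, put $R=J_1^{-1}J_2$, and let $\rho(p)\in\mathbb R^m$ be the first row of $R$. For $r=1$, $\rho$ is the usual vector of frequency ratios.

A *certificate* consists of a closed box $U\subset P$, a number $\kappa$ and an invertible affine map $\Psi$ of $\mathbb R^m$ such that:

* **(C1)** $J_1$ is invertible on $U$, with operator norm $\|J_1^{-1}\|<\kappa$;
* **(C2)** for each $i$, the $i$th component of $\Psi\circ\rho$ is less than $-1$ on the lower $i$th face of $U$ and greater than $1$ on the upper one.

Writing $|\cdot|$ for the volume of a set, define

$$Y=\Psi^{-1}([-1,1]^m),\quad R_0=\kappa DM,\quad \Lambda=R_0(1+R_0),\quad \mu=|Y|/\Lambda^m.$$

**Proposition 1.** *Suppose $\|F\|_r\le M$ and $F$ has a certificate. Let $\tau=Dr^2$ and $0<\gamma\le1$. The parameters satisfying*

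$$|k\cdot F(p)|\ge\gamma|k|^{-\tau}\quad\text{for all }k\in\mathbb Z^D\setminus\{0\} \tag{3}$$

*have measure at least $\mu-C\gamma^{1/r^2}$, where $C$ depends only on $m,r,M$ and the certificate. In particular, the quasiperiodic set has measure at least $\mu$.*

*Proof.* The Poincaré–Miranda theorem and (C2) give $\rho(U)\supset Y$. We have $\|R\|\le R_0$ and $\partial_iR=J_1^{-1}(\partial_iJ_2-\partial_iJ_1\,R)$. Hence $|\partial_i\rho|\le\Lambda$, and the Jacobian determinant of $\rho$ is at most $\Lambda^m$ in modulus.

For $k\ne0$, put

$$e=k/|k|,\quad g=e\cdot F,\quad \varepsilon=\gamma|k|^{-\tau-1},\quad \delta_k=\varepsilon^{1/r^2}.$$

Condition (3) fails at $k$ on the set $E_k=\{p\in U:|g|<\varepsilon\}$. Split it into $E_k'$, where $|Je|>\delta_k$, and $E_k''$, where $|Je|\le\delta_k$.

*The set $E_k'$ is small.* For $r=1$ it is empty, since $Je=g$. For $r\ge2$, divide $P$ into cubes of side $\ell=1/\lceil\varepsilon^{-1/r}\rceil$. Suppose a cube $Q$ contains a point $q\in E_k'$. Let $t$ be the Taylor polynomial of $g$ at $q$ of degree $r-1$.

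Some derivative of $t$ at $q$ exceeds $\delta_k/\sqrt N$ in modulus. Equivalence of norms on polynomials gives $\sup_Q|t|\ge C^{-1}\delta_k\ell^{r-1}$. On $E=E_k\cap Q$, Taylor's theorem gives $|t|\le C\ell^r$. The Brudnyi–Ganzburg inequality [12] for polynomials of degree at most $r-1$ on a convex body states that

$$\sup_Q|t|\le(4m|Q|/|E|)^{r-1}\sup_E|t|.$$

Therefore $|E|/|Q|\le C(\ell/\delta_k)^{1/(r-1)}\le C\delta_k$. Summing over the cubes gives $|E_k'|\le C\delta_k$.

*The image of $E_k''$ is small.* Write $e=(e',e'')\in\mathbb R^N\times\mathbb R^m$. On $E_k''$, (C1) gives $|e'+Re''|\le\kappa\delta_k$. Suppose $E_k''$ is nonempty and $\kappa\delta_k\le1/2$. Then

$$1\le|e'|+|e''|\le\tfrac12+(R_0+1)|e''|,$$

so $|e''|$ is bounded below. The first row gives $|e_1'+\rho\cdot e''|\le\kappa\delta_k$, which confines $\rho$ to a slab of width $C\delta_k$. Thus $\rho(E_k'')\cap Y$ lies in a closed set $Y_k\subset Y$ with $|Y_k|\le C\delta_k$. If $\kappa\delta_k>1/2$, take $Y_k=Y$.

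*Summation.* Since $(\tau+1)/r^2>D$, we have $\sum_k\delta_k\le C\gamma^{1/r^2}$. The set $Z=U\cap\rho^{-1}(Y\setminus\bigcup_kY_k)$ avoids every $E_k''$, and $\rho$ maps it onto $Y\setminus\bigcup_kY_k$. The area formula gives $\Lambda^m|Z|\ge|Y|-C\gamma^{1/r^2}$. Removing the sets $E_k'$ proves the estimate. Letting $\gamma\to0$ proves the last assertion. ∎

**Proof of Theorem 1(a).**

*Certificates exist generically.* Let $F^*$ list the monomials of degree less than $r$, starting with $1$, followed by $p_1^r,\dots,p_m^r$. For this map, $J_1$ is triangular and invertible. The $i$th column of $R(p)$ lists the coefficients of the Taylor polynomial $q\mapsto q_i^r-(q_i-p_i)^r$. So $\rho_i=-(-p_i)^r$, and the derivative $\rho'(p_0)$ is invertible at the center $p_0$ of $P$.

If $d<D$, append the last $D-d$ components of $F^*$ to $F$, and replace $M$ by $\max(M,r!)$. Condition (3) for the extended vector implies (3) for $F$.

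The quantity $(\det J_1)^{2m+1}\det\rho'$ at $p_0$ is a polynomial in the derivatives of $F$ of order at most $r$. It is not the zero polynomial, by the example $F^*$. It is therefore nonzero on an open dense set of maps $F$.

For such an $F$, take $U=p_0+[-\ell,\ell]^m$ and

$$\Psi(y)=(2/\ell)\,\rho'(p_0)^{-1}(y-\rho(p_0)).$$

Then $\Psi(\rho(p))=2(p-p_0)/\ell+o(1)$ on $U$ as $\ell\to0$. For small $\ell$ and large $\kappa$ this is a certificate. Its inequalities are strict, so its data can be made rational.

*Certificates can be measured.* At stage $\nu=1,2,\dots$, divide $P$ into cells of side $h=2^{-\nu}$. In the cell with lower corner $q$, take records at the $N$ points $q+h\beta/r$, $|\beta|<r$. By Lemma 1, we can make these long enough that all errors are at most $Mh^r$, except with probability $\alpha2^{-\nu}$.

These points admit unique interpolation by polynomials of degree less than $r$. Interpolate the measured values in each cell. The interpolant and the Taylor polynomial of $F$ at $q$ differ by $O(Mh^r)$ at the nodes. By scaling, their derivatives of order $j$ differ by $O(Mh^{r-j})$. The interpolant therefore gives a matrix $\hat J(p)$ whose entries are within $C_0Mh$ of those of $J(p)$, with $C_0$ computable from $m$ and $r$.

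*The test.* Fix an enumeration of the rational triples $(U,\kappa,\Psi)$. At stage $\nu$, try the first $\nu$. Accept, and return the corresponding $\mu$, if one of them satisfies (C1) and (C2) for all matrices entrywise within $2C_0Mh$ of $\hat J(p)$. This is a finite check of polynomial inequalities.

With probability at least $1-\alpha$, all the error bounds hold at all stages. On this event an accepted triple is a true certificate, so Proposition 1 applies. Conversely, by compactness, any rational certificate passes the check once $h$ is small enough. ∎

### B. More than $D$ frequencies

The following lemma hides all but $D$ frequencies at every parameter simultaneously.

**Lemma 2.** *For any $d$, any $F\in C^r(P,\mathbb R^d)$ and any $\varepsilon>0$, there is a smooth $\tilde F$ with*

$$\|\tilde F-F\|_0\le\varepsilon,\qquad\|\tilde F\|_r\le C_*\|F\|_r+\varepsilon,$$

*such that, at every $p$, the components of $\tilde F(p)$ span a space of dimension at most $D$ over $\mathbb Q$. For $m=1$ one may take $C_*=1$.*

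*Proof.* We construct $\tilde F$ so that each value is a real linear combination of at most $D$ rational vectors. Every component is then a rational combination of the same $D$ real numbers, as required.

*Covering.* Let $\mathbf 1=(1,\dots,1)$. For each color $j=0,\dots,D-1$ and each $n\in\mathbb Z^m$, set

$$Q_{j,n}=n+\tfrac jD\mathbf 1+\left(\tfrac1{4D},1-\tfrac1{4D}\right)^m.$$

Cubes of one color have disjoint closures. A point $u$ misses color $j$ only if one of its coordinates is within $1/(4D)$ of $j/D+\mathbb Z$. Each coordinate excludes at most one color. Hence $u$ lies in at least $D-m=N$ cubes and in at most $D$ cubes.

Choose $z_j\in Q_{j,0}$ and set $z_{j,n}=z_j+n$. We require any $N$ nodes of different colors to admit unique interpolation in degree less than $r$. Each interpolation determinant is a nonzero polynomial in $(z_0,\dots,z_{D-1})$, and there are countably many. Almost every choice therefore works.

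*Weights.* Write $i=(j,n)$. Let $\chi_i\ge0$ be translates of one smooth function, with $\chi_i>0$ exactly on $Q_i$. Let $\Pi(u)$ be the column of monomials of degree less than $r$. Define

$$S(u)=\sum_i\chi_i(u)\,\Pi(z_i-u)\Pi(z_i-u)^{\mathsf T},$$

$$\lambda_i(u)=\chi_i(u)\,\Pi(z_i-u)^{\mathsf T}S(u)^{-1}\Pi(0).$$

The choice of nodes makes $S$ positive definite. It is also smooth and periodic, so the derivatives of each order of the $\lambda_i$ are uniformly bounded. By construction, $\sum_i\lambda_i(u)\Pi(z_i-u)=\Pi(0)$. Consequently

$$\sum_i\lambda_i(u)\,t(z_i)=t(u)\quad\text{for every polynomial }t\text{ of degree less than }r. \tag{4}$$

*Approximation.* Put $F_h(p)=F((p+h\mathbf 1)/(1+2h))$ on $[-h,1+h]^m$. Then $\|F_h\|_r\le\|F\|_r$, and $F_h\to F$ uniformly on $P$. For each cube whose closure meets $P/h$, choose $y_i\in\mathbb Q^d$ within $h^{r+1}$ of $F_h(hz_i)$. Define

$$\tilde F(p)=\sum_i\lambda_i(p/h)\,y_i.$$

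At most $D$ terms are nonzero at any point.

Fix $q\in P$, and let $t$ be the Taylor polynomial of $F_h$ at $q$ of degree $r-1$. By (4),

$$\tilde F(p)-t(p)=\sum_i\lambda_i(p/h)\,\bigl(y_i-t(hz_i)\bigr).$$

Only nodes with $|hz_i-q|_\infty\le h$ affect derivatives at $q$. Taylor's theorem gives, for each component and $|\beta|\le r$,

$$|\partial^\beta(\tilde F-t)(q)|\le C(\|F\|_r+h)\,h^{r-|\beta|},$$

where $C$ depends only on $m$ and $r$. Both bounds follow for small $h$, with $C_*=C+1$.

*One parameter.* Here $D=r+1$, and a smoothed B-spline avoids the loss of a constant. Take a smooth probability density $\psi_0$ supported in $[0,1]$ with $\psi_0\le1+\delta$. Let $\psi_j=\psi_{j-1}*1_{[0,1]}$. The integer translates of $\psi_j$ sum to $1$ for $j\ge1$, and to at most $1+\delta$ for $j=0$.

Stretch $F$ as above to a map $F_h$ on $[-(r+1)h,1]$. Choose rational $y_i$ within $h^{r+1}$ of $F_h(ih)$, and put

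$$\tilde F(p)=\sum_iy_i\,\psi_r(p/h-i).$$

At most $r+1$ terms are nonzero, and $\tilde F\to F$ uniformly as $h\to0$. With $\nabla$ the backward difference,

$$\tilde F^{(j)}(p)=\sum_ih^{-j}(\nabla^jy)_i\,\psi_{r-j}(p/h-i),\qquad 0\le j\le r.$$

The coefficients are bounded by $\|F\|_r+2^rh$. Taking $h$ and $\delta$ small completes the proof. ∎

**Proof of Theorem 1(b).** Suppose a test accepts the given system with probability greater than $\alpha$. Then, for some finite $n$, it accepts within $n$ samples with probability greater than $\alpha$.

Replace $F$ by the map $\tilde F$ of Lemma 2, keeping the $c_k$ and the initial phases. For small $\varepsilon$, the new system is admissible. Since $d>D$, it has no $d$-frequency quasiperiodic parameter.

Given the same past data and internal randomness, the test applies the same parameter history to both systems. Over $n$ samples, their phases differ by at most $n\varepsilon/f_s$, and their outputs by at most $2\pi An\varepsilon/f_s$. By the chain rule, the relative entropy between the two laws of the data is at most

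$$\frac{n}{2\sigma^2}\left(\frac{2\pi An\varepsilon}{f_s}\right)^2.$$

Pinsker's inequality shows that their total variation distance tends to zero with $\varepsilon$. For small $\varepsilon$, the test therefore accepts the new system with probability greater than $\alpha$. It is not valid. ∎

The substitute system is an ordinary smooth dissipative one. Its phase dynamics occur on the attracting torus of $\dot z_j=(1-|z_j|^2+2\pi i\tilde F_j(p))z_j$.

### C. Mode-locking

Now consider

$$\dot\theta=F(p)+X(\theta,p), \tag{5}$$

where $X$ is real analytic and bounded on a fixed complex neighborhood of $\mathbb T^d\times P$. Let $\|X\|$ be its supremum there. Such systems can have mode-locked regions, and their true frequencies need not be smooth in $p$.

We use the parametrized KAM theorem [13] in the following form. Fix a box $\Omega\subset\mathbb R^d$ and numbers $\gamma,\zeta>0$ and $\tau>d-1$. If $\|X\|$ is below a threshold determined by these data, $r$ and the neighborhood, there is a smooth map $W$ on $\Omega\times P$ with $\|W\|_r\le\zeta$ and the following property. Whenever $\omega+W(\omega,p)$ is $(\gamma,\tau)$-Diophantine in the sense of (3), the flow of $\omega+X(\cdot,p)$ is conjugate to the linear flow with that frequency vector.

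**Theorem 2.** *Let $d\le D$, and run the test of Theorem 1(a) on (5), with $F$ and the output admissible. For each $\nu$ there is an $\varepsilon_\nu>0$, independent of the particular system, with the following property. If $\|X\|\le\varepsilon_\nu$, then, except with probability $\alpha$, acceptance by stage $\nu$ implies that (5) is $d$-frequency quasiperiodic on a parameter set of measure at least $\mu/2$.*

*Proof.* During a record of length $T$, the term $X$ changes the output by at most $2\pi A\|X\|T$. Make this at most $a/40$ for all records up to stage $\nu$. Lemma 1 then still applies.

Only finitely many triples are tried by stage $\nu$. Choose $\gamma$ so that the loss in Proposition 1 is at most $\mu/4$ for each of them, uniformly for derivative bounds between $M$ and $M+1$.

Put $F^\sharp(p)=F(p)+W(F(p),p)$. The chain rule gives $\|F^\sharp-F\|_r\le C\zeta$. Choose $\zeta$ so that $C\zeta\le\min(1,C_0M2^{-\nu})$, and so that replacing $M$ by $M+C\zeta$ lowers each $\mu$ by at most a quarter. Take $\varepsilon_\nu$ below the resulting KAM threshold.

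The test allowed twice the estimation error. Hence an accepted triple is also a certificate for $F^\sharp$. By Proposition 1, $F^\sharp$ satisfies (3) on a set of measure at least $\mu/2$. The KAM theorem applies at each of these parameters. ∎

### D. Double covering bifurcation of a torus

The distinction between loop-doubling and length-doubling is known to be topological [14], [15]. We add a short criterion for reading it from a noisy SBD.

Assume that a doubling has occurred, and let $F$ continue the basic frequencies of the parent torus. The doubled torus is $\mathbb R^d/\Gamma_w$, where $w\in\{0,1\}^d$ is nonzero and $\Gamma_w$ consists of the integer vectors $n$ with $w\cdot n$ even. Its new lines are $k\cdot F/2$, with $k\equiv w\pmod2$.

Every such $w$ belongs to a basis of $\mathbb Z^d$. So the signature examined in [3], one frequency halved and the others unchanged, holds in a suitable basis for both kinds of doubling. The parity vector $w$ separates them.

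**Proposition 2.** *Suppose that $F$ and one new branch $g=k\cdot F/2$, with $|k|_1\le K$, are measured to accuracy $\eta$ at $q$ parameter values. Let $\hat\Phi$ be the $q\times d$ matrix of measured values of $F$, and let $s_{\min}$ be the square root of the least eigenvalue of $\hat\Phi^{\mathsf T}\hat\Phi$. If*

$$2\sqrt q\,(K+2)\,\eta<s_{\min},$$

*then rounding the least-squares solution of $\hat\Phi y=2\hat g$ gives $k$ exactly. The section $\theta_1\in\mathbb Z$ has two components (loop-doubling) if $k\equiv e_1\pmod2$, and one component (length-doubling) otherwise.*

*Proof.* Each entry of $2\hat g-\hat\Phi k$ is at most $(K+2)\eta$ in modulus. The least-squares error is therefore less than $1/2$.

The components of the section correspond to $\mathbb Z$ modulo the first coordinates of $\Gamma_w$. If $w=e_1$, all these coordinates are even, so there are two components. Otherwise $w_l=1$ for some $l\ne1$. Then $e_1+w_1e_l\in\Gamma_w$, so there is one. ∎

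## V. Conclusion

We have replaced visual identification of quasiperiodicity in an SBD by a test with a guaranteed error probability, for any number of frequencies up to an exact limit. With $m$ parameters and $r$ bounded derivatives, that limit is $m+\binom{m+r-1}{m}$. The test uses the FFT peaks that the acquisition scheme of [3] already produces. For three frequencies, a single sweep with a slope bound is insufficient, while a second control voltage or a curvature bound is enough.

The smoothness and tracking conditions are prior information and are not established by the test. The impossibility theorem concerns systems of the form (1), and it constrains every test that is valid on a class containing them. The mode-locking theorem requires weak coupling, with a threshold that we have not made explicit. Strong coupling and an experimental implementation remain open.
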